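\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\newcommand{\cang}{\widetilde{\angle}}

\begin{document}

\title[Distance functions on convex surfaces]{Delta-convexity of distance functions on convex surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C45, 52A20}
\keywords{distance function, convex surface, DC function, Alexandrov space, four-point comparison}

\begin{abstract}
Rataj and Zaj\'\i\v cek proved that the squared intrinsic distance of a convex surface $X\subset\R^{n+1}$ is DC (a difference of convex functions) on $X\times X$ in the natural extrinsic charts. We give a short proof which works on $X$ itself, with no approximation by polyhedral or smooth surfaces. It also yields their theorem on the distance from a closed set, and their explicit DC decomposition with a smaller constant.
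\end{abstract}

\maketitle

\section{Introduction}

The intrinsic geometry of convex surfaces goes back to A.D.~Alexandrov. Its basic fact is that the intrinsic metric $d$ of a convex surface $X\subset\R^{n+1}$ has nonnegative curvature, so that squared distance functions are semiconcave along shortest curves. The surface also has extrinsic charts, since it is locally the graph of a convex function. Straight lines in these charts do not in general correspond to shortest curves. Nevertheless, Rataj and Zaj\'\i\v cek \cite[Theorems 3.4 and 3.8]{RZ} proved that, with respect to these charts,
\medskip

(A)\ \ {\it the function $d^2$ is DC on $X\times X$, and}
\medskip

(B)\ \ {\it for each closed set $\emptyset\neq K\subset X$, the function $d^2(\cdot,K)$ is DC on $X$ and $d(\cdot,K)$ is DC on $X\setminus K$.}
\medskip

They applied (B) to distance spheres and to ambiguous loci. Earlier, Perelman \cite{Per} (see also \cite{AB}) had shown that semiconcave functions on an Alexandrov space are DC in charts formed by distance functions. Those charts cover an open dense set, which need not be all of $X$.

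The only earlier proof of (A) known to us is that of \cite{RZ}. It starts from the intrinsic semiconcavity of $d^2$ on the Alexandrov space $X\times X$. For polyhedral $X$, it then estimates how far an intrinsic midpoint lies from the corresponding midpoint in a chart. The general case follows by approximation, which requires convergence results for intrinsic metrics, diameters, charts and their Lipschitz constants \cite[Lemmas 2.21 and 2.22]{RZ}.

The proof below dispenses with the geometry of the product, the polyhedral case and the approximation. We apply the four-point comparison to a fixed point $q$ and three equally spaced points of a line in a chart. Distances between these three points are estimated by arcs from above and by a chord from below. This bounds the second difference of $d^2(\cdot,q)$ by the \emph{increment of the slope} of the convex function $f$ defining the chart. The corresponding bound in \cite{RZ} is by the second difference of $f$, and its proof uses that $f$ is piecewise affine. Our bound holds for every convex $f$. It is sufficient because, after normalization, both quantities tend to $f''$ in the sense of distributions.

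The only nonelementary result used for (A) is the classical theorem that $X$ has nonnegative curvature, which is also assumed in \cite{RZ}. No result of \cite{RZ} is used, but several ideas come from there: the form of the convex function \eqref{omega}, the use of the parallelogram law, the identity \eqref{min}, and the passage from points to sets by an infimum.

Section 2 contains the definitions and a test for concavity. Statements (A) and (B) are proved in Section 3. In Section 4 we apply the same estimate to the constants of \cite{RZ} and to unbounded graphs, and Section 5 comments on the hypotheses.

\section{Preliminaries}

For a function $u$ of one real variable we write
$$\Delta_h^2u(t):=u(t+h)+u(t-h)-2u(t).$$
If $w$ is convex on an open interval, then $w'$ denotes its right derivative. It is nondecreasing, and $w$ is its indefinite integral.

\subsection{Concave and DC functions}

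A function on an open convex subset of a Euclidean space is {\it DC} if it is a difference of two finite convex functions. The infimum of a family of concave functions is concave, provided it is finite.

\begin{lemma}\label{test}
Let $u$ be continuous and $w$ convex on an open interval $I$. Suppose that
$$\Delta_h^2u(t)\leq\frac h2\bigl(w'(t+h)-w'(t-h)\bigr)$$
whenever $h>0$ and $t\pm h\in I$. Then $u-w$ is concave.
\end{lemma}

\begin{proof}
Let $0\le\eta\in C_c^\infty(I)$. Multiply by $\eta(t)/h^2$ and integrate. For small $h$ this gives
$$\int u(t)\,\frac{\Delta_h^2\eta(t)}{h^2}\,dt\leq\int w'(t)\,\frac{\eta(t-h)-\eta(t+h)}{2h}\,dt .$$
Letting $h\to0$, we get $\int u\eta''\leq-\int w'\eta'=\int w\eta''$. So the continuous function $u-w$ has nonpositive distributional second derivative, i.e., it is concave.
\end{proof}

\subsection{Convex surfaces}

A {\it convex surface} $X\subset\R^{n+1}$, $n\geq1$, is the boundary of a compact convex set with nonempty interior. The intrinsic distance $d(a,b)$ is the least length of a curve in $X$ from $a$ to $b$; a shortest curve exists by compactness. Clearly $d(a,b)\geq\|a-b\|$.

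\begin{definition}\label{standard}
A {\it standard parametrization} of $X$ is a mapping
$$F(x)=x+f(x)e,\quad x\in V,$$
onto a relatively open subset of $X$, where $e$ is a unit vector, $V$ is an open convex subset of $e^\perp$, and $f:V\to\R$ is convex and Lipschitz.

A function $g$ on an open subset of $X$ is {\it DC} if $g\circ F$ is locally DC for each such $F$. A function $g$ on $X\times X$ is {\it DC} if $g(F_1(x_1),F_2(x_2))$ is locally DC on $V_1\times V_2$ for any two standard parametrizations $F_i:V_i\to X$.
\end{definition}

The inverses of these mappings are the standard charts of \cite{RZ}, so the two notions are the ones used there.

For $a,p,b\in X$, let $\cang apb\in[0,\pi]$ be the angle opposite to the side $d(a,b)$ in the plane triangle with sides $d(p,a)$, $d(p,b)$, $d(a,b)$. We put $\cang apb:=0$ if $p\in\{a,b\}$. We use the nonnegative curvature of $X$ in the form of the usual four-point definition.

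\begin{theorem}\label{curv}
Any points $p,a,b,q$ of a convex surface satisfy
\begin{equation}\label{four}
\cang apb+\cang bpq+\cang qpa\leq2\pi .
\end{equation}
\end{theorem}

For the curvature bound see \cite[\S10.2]{BBI} or \cite[Theorem 1]{AKP}. For the condition \eqref{four}, and its validity for all quadruples in a complete space of nonnegative curvature, see \cite[\S\S2, 3]{BGP}.

\section{Distance functions in extrinsic charts}

Throughout this section, $X\subset\R^{n+1}$ is a convex surface with intrinsic diameter $M$. We first rewrite \eqref{four} in terms of distances. The result is a form of a special case of the Lang--Schroeder--Sturm inequality \cite{LS,St}.

\begin{lemma}\label{quad}
Let $p,a,b,q\in X$ and $\sigma:=d^2(p,a)+d^2(p,b)$. Then
$$d^2(a,q)+d^2(b,q)-2d^2(p,q)\leq\sigma+2d(p,q)\sqrt{2\sigma-d^2(a,b)}.$$
\end{lemma}

\begin{proof}
Increase the angles in \eqref{four}, keeping them in $[0,\pi]$, until their sum is $2\pi$. Take vectors $A,B,Q\in\R^2$ of lengths $d(p,a)$, $d(p,b)$, $d(p,q)$ along three rays from the origin which form the increased angles. By the law of cosines,
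$$d(a,q)\leq\|A-Q\|,\quad d(b,q)\leq\|B-Q\|,\quad d(a,b)\leq\|A-B\|.$$
The first two inequalities give
$$d^2(a,q)+d^2(b,q)-2d^2(p,q)\leq\sigma-2Q\cdot(A+B)\leq\sigma+2\|Q\|\,\|A+B\|,$$
and the third gives $\|A+B\|^2=2\sigma-\|A-B\|^2\leq2\sigma-d^2(a,b)$.
\end{proof}

\begin{proposition}\label{point}
Let $F(x)=x+f(x)e$, $x\in V$, be a standard parametrization of $X$, let $L$ be the Lipschitz constant of $f$, and set
\begin{equation}\label{omega}
\omega(x):=(1+L^2)\|x\|^2+4Mf(x).
\end{equation}
Then, for every $q\in X$, the function $d^2(F(x),q)-\omega(x)$ is concave on $V$.
\end{proposition}

\begin{proof}
Fix $x\in V$ and $v\in e^\perp$. On the interval $I:=\{t:\ x+tv\in V\}$, consider the continuous function $u(t):=d^2(F(x+tv),q)$ and the convex function $\vf(t):=f(x+tv)$. Let $J:=[t-h,t+h]\subset I$, $h>0$, and put
$$\theta:=\vf'(t+h)-\vf'(t-h).$$
Let $a,p,b$ be the points of the curve $s\mapsto F(x+sv)$ with $s=t-h,\,t,\,t+h$.

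The distances $d(p,a)$ and $d(p,b)$ are at most the lengths of the corresponding arcs of this curve. So, by the Cauchy--Schwarz inequality,
$$\sigma:=d^2(p,a)+d^2(p,b)\leq h\int_J\bigl(\|v\|^2+(\vf')^2\bigr)\leq2(1+L^2)\|v\|^2h^2 .$$
On the other hand,
$$d^2(a,b)\geq\|a-b\|^2=4h^2\|v\|^2+\Bigl(\int_J\vf'\Bigr)^2 .$$
Let $m$ be the average of $\vf'(t-h)$ and $\vf'(t+h)$. Since $\vf'$ is monotone, $|\vf'-m|\leq\theta/2$ on $J$. Hence
\begin{align*}
2\sigma-d^2(a,b)&\leq2h\int_J(\vf')^2-\Bigl(\int_J\vf'\Bigr)^2\\
&=2h\int_J(\vf'-m)^2-\Bigl(\int_J(\vf'-m)\Bigr)^2\leq h^2\theta^2 .
\end{align*}
Lemma \ref{quad} now yields
\begin{equation}\label{key}
\Delta_h^2u(t)\leq2(1+L^2)\|v\|^2h^2+2d(p,q)\,h\theta .
\end{equation}
With $M$ in place of $d(p,q)$, the right-hand side equals $\frac h2(w'(t+h)-w'(t-h))$, where $w(t):=\omega(x+tv)$. Thus $u-w$ is concave by Lemma \ref{test}. As $x$ and $v$ were arbitrary, the assertion follows.
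\end{proof}

Since $\omega$ is convex and does not depend on $q$, we obtain both (A) and (B) by taking an infimum over $q$.

\begin{theorem}\label{main}
Let $X$ be a convex surface in $\R^{n+1}$. Then $d^2$ is DC on $X\times X$.
\end{theorem}

\begin{proof}
For $p_1,p_2\in X$ we have
\begin{equation}\label{min}
d^2(p_1,p_2)=2\min_{q\in X}\bigl(d^2(p_1,q)+d^2(p_2,q)\bigr).
\end{equation}
Indeed, ``$\leq$'' follows from the triangle inequality, and the midpoint of a shortest curve from $p_1$ to $p_2$ gives equality. Let $F_i:V_i\to X$, $i=1,2$, be standard parametrizations, and let $\omega_i$ be the corresponding functions \eqref{omega}. Then
\begin{multline*}
d^2(F_1(x_1),F_2(x_2))-2\omega_1(x_1)-2\omega_2(x_2)\\
=2\min_{q\in X}\sum_{i=1}^2\bigl(d^2(F_i(x_i),q)-\omega_i(x_i)\bigr).
\end{multline*}
By Proposition \ref{point}, the right-hand side is a minimum of concave functions on $V_1\times V_2$, and so it is concave. Since $2\omega_1(x_1)+2\omega_2(x_2)$ is convex, the proof is complete.
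\end{proof}

\begin{theorem}\label{set}
Let $K$ be a nonempty closed subset of a convex surface $X$ and $d_K:=d(\cdot,K)$. Then $d_K^2$ is DC on $X$, and $d_K$ is DC on $X\setminus K$.
\end{theorem}

\begin{proof}
In the notation of Proposition \ref{point}, the function
$$d_K^2(F(x))-\omega(x)=\inf_{q\in K}\bigl(d^2(F(x),q)-\omega(x)\bigr)$$
is concave, which proves the first assertion. The second follows because the square root is DC on $(0,\infty)$ and compositions of locally DC mappings between open sets are locally DC \cite{Ha}.
\end{proof}

\section{Applications}

The applications to distance spheres and ambiguous loci in \cite[Section~4]{RZ} depend on \cite[Section 3]{RZ} only through Theorem \ref{set}, and we do not repeat them. We show instead that \eqref{key} also gives the quantitative and the unbounded versions of the results of \cite{RZ}.

The first is \cite[Proposition 3.3]{RZ}, where the quadratic terms have the larger coefficient $4(1+\max_iL_i^2)$.

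\begin{proposition}
Let $F_i(x)=x+f_i(x)e_i$, $x\in V_i$, $i=1,2$, be standard parametrizations of a convex surface of intrinsic diameter $M$, and let $L_i$ be the Lipschitz constant of $f_i$. Then
$$d^2(F_1(x_1),F_2(x_2))-\sum_{i=1}^2\bigl(2(1+L_i^2)\|x_i\|^2+4Mf_i(x_i)\bigr)$$
is concave on $V_1\times V_2$.
\end{proposition}

\begin{proof}
Let $g$ and $w$ be the restrictions of the first term and of the sum to a line $s\mapsto(x_1+sv_1,x_2+sv_2)$. Fix $t$, and let $q$ be the midpoint of a shortest curve joining the points $p_i:=F_i(x_i+tv_i)$. Then $d(p_i,q)\leq M/2$. Put $u_i(s):=d^2(F_i(x_i+sv_i),q)$. By \eqref{min}, $g\leq2u_1+2u_2$, with equality at $t$. So \eqref{key}, with $\theta_i$ denoting the slope increment for $f_i$, gives
$$\Delta_h^2g(t)\leq\sum_{i=1}^2\bigl(4(1+L_i^2)\|v_i\|^2h^2+2Mh\theta_i\bigr)=\frac h2\bigl(w'(t+h)-w'(t-h)\bigr).$$
Now apply Lemma \ref{test}.
\end{proof}

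The second corresponds to \cite[Remark 3.9]{RZ}.

\begin{corollary}
Let $X$ be the graph of a convex function $f:\R^n\to\R$, let $F(x):=(x,f(x))$, and let $\emptyset\neq K\subset X$ be closed. Then $d^2(F(x),F(y))$ is DC on $\R^{2n}$, and $d_K^2\circ F$ is DC on $\R^n$.
\end{corollary}

\begin{proof}
The graph is a complete convex hypersurface, so \eqref{four} holds on it by the references given for Theorem \ref{curv}. Let $V\subset\R^n$ be an open ball; $f$ is Lipschitz on $V$. For points of $F(V)$, the infima in the proofs of Theorems \ref{main} and \ref{set} are attained at points $q$ of a fixed bounded set $X_0\subset X$. The constant $M$ served only as an upper bound for $d(p,q)$ in \eqref{key}. So both proofs apply with $M:=\sup\{d(p,q):\ p\in F(V),\ q\in X_0\}$, and both functions are locally DC. A locally DC function on a Euclidean space is DC \cite{Ha}.
\end{proof}

\section{Remarks and questions}

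\begin{remark}
The condition \eqref{four} is purely intrinsic and does not by itself imply that distances are DC in a graph chart. Let $f\in C^1(\R)$, where $1\leq f'\leq2$ and $f'$ has unbounded variation on every interval. The graph of $f$ is isometric to a line, so it satisfies \eqref{four}. However, the squared distance from $(0,f(0))$, which equals $\bigl(\int_0^x\sqrt{1+(f')^2}\bigr)^2$, is DC on no interval, because its derivative has unbounded variation on every interval. In our proof the extrinsic information enters through the monotonicity of $\vf'$.
\end{remark}

\begin{remark}
Rataj and Zaj\'\i\v cek \cite[Section 5]{RZ} ask whether the distance from a point is DC, away from that point, on the graph of a semiconcave or DC function. Such graphs need not satisfy \eqref{four}, and the present argument does not answer this question.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch, A. Petrunin, \emph{An optimal lower curvature bound for convex hypersurfaces in Riemannian manifolds}, Illinois J. Math. 52 (2008), 1031--1033.

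\bibitem{AB} L. Ambrosio, J. Bertrand, \emph{DC calculus}, arXiv:1505.04817.

\bibitem{BBI} D. Burago, Yu. Burago, S. Ivanov, \emph{A Course in Metric Geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., Providence, 2001.

\bibitem{BGP} Yu. Burago, M. Gromov, G. Perelman, \emph{A.D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no. 2, 1--58.

\bibitem{Ha} P. Hartman, \emph{On functions representable as a difference of convex functions}, Pacific J. Math. 9 (1959), 707--713.

\bibitem{LS} U. Lang, V. Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997), 535--560.

\bibitem{Per} G. Perelman, \emph{DC structure on Alexandrov space}, unpublished preprint.

\bibitem{RZ} J. Rataj, L. Zaj\'\i\v cek, \emph{Properties of distance functions on convex surfaces and applications}, Czechoslovak Math. J. 61 (2011), 247--269. Our references and comparisons are to the version arXiv:0902.1414.

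\bibitem{St} K.-T. Sturm, \emph{Metric spaces of lower bounded curvature}, Exposition. Math. 17 (1999), 35--47.

\end{thebibliography}

\end{document}
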